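\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\muML}{\mu\mathsf{ML}}
\newcommand{\muc}{\mu_c\mathsf{ML}}
\newcommand{\mucp}{\mu_c\mathsf{ML}^{+}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\en}{\mathrm{end}}

\title{Maximality and decidable definability\\ for the continuous modal $\mu$-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Filtration Theorem of basic modal logic is known to extend to the continuous modal $\mu$-calculus. We prove that it extends no further: every language that has a Filtration Theorem, and is invariant under generated submodels, is contained in this calculus up to equivalence. Nothing is assumed about the syntax or the complexity of the language. Without the invariance assumption, the largest language with a Filtration Theorem is the continuous $\mu$-calculus with converse and global modalities. This settles a question of Rooduijn and Venema, and the proof also yields Craig interpolation. We then show that the boundary is effective: it is decidable whether a formula of the full modal $\mu$-calculus is equivalent to a formula of the continuous one.
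\end{abstract}

\section{Introduction}

\paragraph{The scope of filtration}
To filtrate a Kripke model is to pass to its quotient modulo a finite set of formulas. The Filtration Theorem says that these formulas keep their truth values, and since Lemmon \& Scott~\cite{LS} it has been the standard route to the finite model property. It has been proved for one language after another, including tense logic, modal logic with the global modality, and $\mathsf{PDL}$ (see~\cite{KSZ} for general results on the last). It fails for the modal $\mu$-calculus $\muML$. This paper determines where the boundary lies, and shows that one can compute on which side of it a given formula falls.

\paragraph{The continuous modal $\mu$-calculus}
The fragment $\muc$ of $\muML$ allows least fixpoints only of Scott-continuous formulas, as characterised by Fontaine~\cite{Fon}, and dually for greatest fixpoints. Carreiro, Facchini, Venema \& Zanasi~\cite{CFVZ} showed that it is the bisimulation-invariant fragment of weak monadic second-order logic ($\mathsf{WMSO}$). Rooduijn \& Venema~\cite{RV} proved the Filtration Theorem for $\muc$. They suggested that it might be maximal with this property among the fragments of $\muML$, and left open both the precise statement and its truth. We prove the following.
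\begin{enumerate}[label=(\roman*)]
\item Among \emph{all} languages invariant under generated submodels, $\muc$ is the largest with a Filtration Theorem. Among all languages invariant under isomorphism, the largest is $\muc$ with converse and global modalities (Theorem~\ref{thm:max}).
\item It is decidable whether a $\muML$-formula is equivalent to a $\muc$-formula (Theorem~\ref{thm:dec}).
\end{enumerate}
The competing languages in (i) may be infinitary or of higher order, and need not be closed under any connectives. Filtration means here the formation of quotients of arbitrary models. Selective filtration, and filtration over restricted classes of models, are outside the scope of the theorem.

\paragraph{Characterisation and definability}
Result (i) is a Lindstr\"om theorem. In contrast to the one for basic modal logic~\cite{vB}, it assumes neither compactness nor bisimulation invariance. It follows from a separation theorem, analogous to Rabin's for B\"uchi tree automata~\cite{Rab}, whose proof is a finite version of Keisler's sandwich argument~\cite{Kei}.

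As to (ii), definability of $\muML$-formulas was shown decidable for basic modal logic by Otto~\cite{Otto}, and for the first level of the alternation hierarchy by K\"usters \& Wilke~\cite{KW}. Fontaine~\cite{Fon} decides whether a formula is continuous in a given variable, which is a different question. Our separation theorem reduces (ii) to the question whether two languages of binary trees are recognised by B\"uchi automata. The procedures of~\cite{CKLV,SW,LQ} require the input to be given by a B\"uchi condition already. For arbitrary input, Colcombet \& L\"oding~\cite{CL} reduced the question to a boundedness problem for automata with counters; see~\cite{IL} for a recent account. We include a full solution of the instance that we need.

\paragraph{Overview of the paper}
Section 2 fixes the languages and says what a Filtration Theorem is in the absence of syntax. Section 3 proves the separation theorem and derives maximality and interpolation. Section 4 gives the decision procedure.

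\section{The continuous modal $\mu$-calculus}

\paragraph{Syntax}
Formulas of $\muML$ are built from $\top$, $\bot$ and literals by $\lor,\land,\Diamond,\Box,\mu,\nu$, with bound variables occurring only positively.

\begin{definition}
The fragment $\muc$ is obtained by allowing $\mu x.\varphi$ only if $\varphi$ is continuous in $\{x\}$, and $\nu x.\varphi$ only if $\varphi$ is cocontinuous in $\{x\}$. The formulas \emph{continuous} in a set $X$ of variables are given by
\[
\varphi ::= x \mid \alpha \mid \varphi\lor\varphi \mid \varphi\land\varphi \mid \Diamond\varphi \mid \mu y.\varphi',
\]
where $x\in X$, the formula $\alpha\in\muc$ has no free variable in $X$, and $\varphi'$ is continuous in $X\cup\{y\}$. The \emph{cocontinuous} formulas are defined likewise with $\Box$ and $\nu$.

The language $\mucp$ has in addition a converse and a global diamond and box, subject to the same restrictions as $\Diamond$ and $\Box$.
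\end{definition}

Both languages are closed under negation, defined by duality. We write $Cl(\varphi)$ for the Fischer--Ladner closure of $\varphi$, which is finite. For a finite set $\Phi$ of formulas and $A\subseteq\Phi$, the formula $\theta_A$ is the conjunction of the members of $A$ and the negations of the other members of $\Phi$. The \emph{$\Phi$-type} of a state is the set of members of $\Phi$ true at it.

\paragraph{Semantics}
We fix a finite set $\sP$ of proposition letters and consider nonempty models $\bS=(S,R,V)$ over $\sP$, with the usual semantics. Two settings will be treated together. In the \emph{plain} setting the language is $\muc$, and the only \emph{modal relation} of a frame is $R$. In the \emph{extended} setting the language is $\mucp$, and the modal relations are $R$, $R^{-1}$ and $S\times S$. The box of the modal relation $\rho$ is written $\Box_\rho$. In either setting, a \emph{bounded morphism} is a map that preserves the truth values of the letters and satisfies the forth and back conditions for each modal relation.

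\begin{definition}
A \emph{property} is a class of pointed models closed under isomorphism. It is \emph{local} if its truth at a state is unaffected by passing to a generated submodel containing that state. It is \emph{invariant} if it is preserved and reflected by bounded morphisms.
\end{definition}

In the plain setting, invariance is bisimulation invariance. We identify a formula with the property it defines.

\paragraph{Filtration}
Below, $\Sigma$ always denotes a finite set of properties that includes $\sP$.

\begin{definition}
Let $\approx$ be an equivalence relation of finite index on a model $\bS$, such that related states have the same properties from $\Sigma$. The model $\bS/{\approx}$ has the classes $[s]$ as states, the pairs $([s],[s'])$ with $sRs'$ as edges, and the inherited valuation. We call it a \emph{$\Sigma$-quotient} of $\bS$.

A property is \emph{preserved by $\Sigma$-quotients} if it always passes from $(\bS,s)$ to $(\bS/{\approx},[s])$. The set $\Sigma$ is \emph{stable} if all its members and their complements are preserved by $\Sigma$-quotients.
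\end{definition}

The classes of $\approx$ can be named by fresh letters. Hence the $\Sigma$-quotients are exactly the finest filtrations through $\Sigma$ together with finitely many fresh letters. We say that a language \emph{has a Filtration Theorem} if each of its formulas belongs to a stable set of its formulas. Asking this only for the finest filtration makes the maximality theorem stronger.

\begin{theorem}[{\cite[Theorem 3.2]{RV}}]\label{thm:RV}
If $\varphi$ is a formula of $\muc$ or of $\mucp$, then $Cl(\varphi)\cup\sP$ is stable.
\end{theorem}

The theorem is stated in~\cite{RV} for $\muc$, but the proof covers both settings, as we briefly recall. In the evaluation game on the quotient, the verifier copies a winning match on $\bS$. Each modal relation of the quotient is the image of the corresponding relation of $\bS$. So her diamond moves can be copied, and after each box move she can start a new winning match on $\bS$. A match that unfolds $\mu$-variables infinitely often has only finitely many box moves. It would therefore end in a single copied winning match, which is impossible.

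\section{Maximality}

In this section we prove the converse of Theorem~\ref{thm:RV}. We first treat invariant properties, and then show that invariance follows from stability. Unless a setting is specified, the statements hold in both.

\paragraph{Separation}
The only fixpoint formulas we need are the standard ones expressing that a state is simulated by a state of a given finite frame.

\begin{lemma}\label{lem:sim}
Let $\Phi$ be a finite set of formulas and let $\mathbb U$ be a finite frame, each state $u$ of which is labelled by a set $A(u)\subseteq\Phi$. There are formulas $\sigma_u$ of the language that define, in every model, the greatest solution of the equations
\[
x_u \;=\; \theta_{A(u)}\land\bigwedge_{\rho}\Box_\rho\bigvee\{x_v : u\mathrel{\rho}v \text{ in }\mathbb U\},
\]
where $\rho$ ranges over the modal relations.
\end{lemma}

\begin{proof}
Eliminate the variables $x_u$ one at a time by Beki\v{c}'s principle. The resulting formulas are built from these variables, constants and the formulas $\theta_A$ using only $\land$, $\lor$, boxes and $\nu$. So every new binder is applied to a cocontinuous formula.
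\end{proof}

\begin{theorem}[Separation Theorem]\label{thm:sep}
Let $\Sigma$ consist of invariant properties. Suppose that $\varphi,\psi\in\Sigma$ are disjoint and that both are preserved by $\Sigma$-quotients. Then some formula of the language is true wherever $\varphi$ holds and false wherever $\psi$ holds.
\end{theorem}

\begin{proof}
The idea is that two models agreeing on enough simulation formulas give rise to a shrinking sequence of small quotients, which satisfy $\varphi$ and $\psi$ in turn. Two consecutive ones must then be isomorphic.

Let $T=\mathcal P(\Sigma)$, write $t(s)\in T$ for the set of properties from $\Sigma$ that hold at a state $s$, and put $n=|T|^2+|T|^4$. We define finite sets of formulas $\Phi_0\subseteq\Phi_1\subseteq\cdots$. Let $\Phi_0=\sP$. To obtain $\Phi_{k+1}$, consider every frame whose set of states is a subset of $T\times\mathcal P(\Phi_k)$, labelled by the second projection, and add its formulas $\sigma_u$ to $\Phi_k$.

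It suffices to show that a state with property $\varphi$ never has the same $\Phi_{n+1}$-type as a state with property $\psi$. For then we may take the disjunction of the formulas $\theta_A$, where $A$ ranges over the $\Phi_{n+1}$-types of states with property $\varphi$.

Suppose that $(\bS,s)$ has $\varphi$, that $(\bS',s')$ has $\psi$, and that they agree on $\Phi_{n+1}$. Let $(\bS_k,s_k)$ be the former for even $k$ and the latter for odd $k$. For a state $r$ of either model, let $e_k(r)$ be the pair consisting of $t(r)$ and the $\Phi_k$-type of $r$. For each $k\le n$ we construct three structures.

First, $\mathbb U_k$ is the image of the frame of $\bS_{k+1}$ under $e_k$. Its formulas $\sigma_u$ belong to $\Phi_{k+1}$. In $\bS_{k+1}$, the sets $e_k^{-1}(u)$ form a postfixpoint of the equations of Lemma~\ref{lem:sim}, so every state $r$ satisfies $\sigma_{e_k(r)}$. Consequently:
\begin{equation}\label{eq:transfer}
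\text{if $a\in S_k$ and $r\in S_{k+1}$ agree on $\Phi_{k+1}$, then $\bS_k,a\Vdash\sigma_{e_k(r)}$.}
\end{equation}

Second, $\mathbb W_k$ is the model whose states are the pairs $(a,u)\in S_k\times U_k$ with $\bS_k,a\Vdash\sigma_u$. It has an edge from $(a,u)$ to $(a',u')$ if there are edges in both coordinates, and it takes its valuation from the first coordinate. By~\eqref{eq:transfer} it contains the state $(s_k,e_k(s_{k+1}))$. The first projection is a bounded morphism to $\bS_k$, the back conditions being the equations for the $\sigma_u$. By invariance, $t(a,u)=t(a)$.

Third, $\mathbb G_k$ is the image of $\mathbb W_k$ under the map $(a,(\tau,A))\mapsto(t(a),\tau)$ into $T\times T$. Up to isomorphism it is a $\Sigma$-quotient of $\mathbb W_k$. Hence its state $g_k=(t(s_k),t(s_{k+1}))$ has property $\varphi$ if $k$ is even, and property $\psi$ if $k$ is odd.

\begin{quote}
\emph{Claim.} For $k<n$, the map $(\tau,\tau')\mapsto(\tau',\tau)$ sends the states and edges of $\mathbb G_{k+1}$ to states and edges of $\mathbb G_k$, and preserves the valuation.
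\end{quote}

Let $(r,u)$ be a state of $\mathbb W_{k+1}$. Since $\bS_{k+2}=\bS_k$, we have $u=e_{k+1}(a)$ for some $a\in S_k$, and the image of $(r,u)$ is $(t(r),t(a))$. As $r$ satisfies $\sigma_u$, the states $r$ and $a$ agree on $\Phi_{k+1}$, and in particular on $\sP$. By~\eqref{eq:transfer}, the pair $(a,e_k(r))$ is a state of $\mathbb W_k$, and its image is $(t(a),t(r))$. Given an edge from $(r,u)$ to $(r',u')$, the definition of $\mathbb U_{k+1}$ allows us to choose the representatives $a,a'$ of $u,u'$ so that $aRa'$. Then $\mathbb W_k$ has an edge from $(a,e_k(r))$ to $(a',e_k(r'))$. This proves the claim.

The number of states plus the number of edges of $\mathbb G_k$ lies between $1$ and $n$, and by the claim it does not increase with $k$. So for some $k<n$ it is the same for $\mathbb G_k$ and $\mathbb G_{k+1}$. The map of the claim is then an isomorphism, and it sends $g_{k+1}$ to $g_k$. Thus $(\mathbb G_k,g_k)$ has both $\varphi$ and $\psi$, a contradiction.
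\end{proof}

If $\bS$ and $\bS'$ are countable, then so are all models in this proof. The theorem therefore remains true when hypothesis and conclusion are both restricted to countable models. We use this version in Section 4.

\paragraph{Maximality Theorem for the continuous modal $\mu$-calculus}
We now remove the assumption of invariance.

\begin{lemma}\label{lem:inv}
Let $\Sigma$ be stable.
\begin{enumerate}[label=(\alph*),noitemsep]
\item Every member of $\Sigma$ is invariant in the extended sense.
\item If all members of $\Sigma$ are local, then they are invariant in the plain sense.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $t$ as before. We begin with an observation.
\begin{quote}
\emph{Claim.} Let $g:\mathbb F\to\bS$ preserve the valuation and map the states and edges of $\mathbb F$ onto those of $\bS$. If $t$ is constant on each fibre of $g$, then $t(g(x))=t(x)$ for all $x$.
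\end{quote}
Indeed, identify $x$ and $y$ when $t(x)=t(y)$ and $t(g(x))=t(g(y))$. This relation has finite index and contains the kernel of $g$, so it induces an equivalence relation on $\bS$. The two quotients are isomorphic, and they are $\Sigma$-quotients of $\mathbb F$ and of $\bS$ respectively. By stability, $t(x)=t([x])=t(g(x))$.

Now let $f:\bS'\to\bS$ be a bounded morphism in the relevant sense. In case (a) it is surjective, and in case (b) we may assume this by locality. Fix an infinite cardinal $\kappa\ge|S'|$. We construct an oriented forest $\mathbb F$ and a map $g:\mathbb F\to\bS'$, along which we pull back the valuation. Start with one node over each state of $\bS'$. Then, recursively, give each node over a state $a$ exactly $\kappa$ fresh successors over each successor of $a$. In case (a), also give it $\kappa$ fresh predecessors over each predecessor of $a$.

Since $f$ is a bounded morphism, each node $x$ has exactly $\kappa$ successors over each successor of $fg(x)$, and no other successors. In case (a) the same holds for predecessors. Let $fg(x)=fg(y)$. In case (b), the nodes $x$ and $y$ generate isomorphic pointed submodels, so $t(x)=t(y)$ by locality. In case (a), we can build an isomorphism between the connected components of $x$ and $y$ that sends $x$ to $y$, by recursion on the distance from $x$. It extends to an automorphism of $\mathbb F$, so again $t(x)=t(y)$.

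Hence the claim applies to both $g$ and $fg$, giving $t(g(x))=t(x)=t(fg(x))$. As $g$ is surjective, $f$ preserves $t$.
\end{proof}

\begin{theorem}[Maximality Theorem]\label{thm:max}
For every property $\varphi$ the following are equivalent.
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\varphi$ is definable in $\muc$.
\item $\varphi$ belongs to a stable set of local properties.
\item $\varphi$ belongs to a finite set $\Sigma$ of bisimulation-invariant properties such that $\varphi$ and its complement are preserved by $\Sigma$-quotients.
\end{enumerate}
Moreover, $\varphi$ is definable in $\mucp$ if and only if it belongs to some stable set.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:RV} gives (i)$\Rightarrow$(ii), and Lemma~\ref{lem:inv}(b) gives (ii)$\Rightarrow$(iii). For (iii)$\Rightarrow$(i), add the complement of $\varphi$ to $\Sigma$, which does not change the $\Sigma$-quotients, and apply Theorem~\ref{thm:sep}. The last statement follows in the same way in the extended setting, using Lemma~\ref{lem:inv}(a).
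\end{proof}

In particular, the question of~\cite{RV} has a positive answer.

\begin{corollary}
Let $F\subseteq\muML$ contain all proposition letters and be closed under $Cl$. Suppose that the finest filtration through any finite $Cl$-closed subset of $F$ preserves the truth values of the formulas in that subset. Then every formula of $F$ is equivalent to a formula of $\muc$.
\end{corollary}

\begin{proof}
For $\varphi\in F$ with letters in $\sP$, the set $Cl(\varphi)\cup\sP$ consists of local properties. It remains a $Cl$-closed subset of $F$ when fresh letters are added, so it is stable.
\end{proof}

The Separation Theorem also gives interpolation. For the alternation-free $\mu$-calculus the corresponding result is due to Marti \& Venema~\cite{MV}.

\begin{corollary}[Craig Interpolation]
If $\alpha,\beta\in\muc$ and $\alpha\to\beta$ is valid, then there is a formula $\gamma\in\muc$ in their common letters such that $\alpha\to\gamma$ and $\gamma\to\beta$ are valid.
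\end{corollary}

\begin{proof}
Let $\sP$ be the set of common letters. For a formula $\delta$, let $\exists\delta$ be the property of being $\sP$-bisimilar to a pointed model of $\delta$. The properties $\exists\alpha$ and $\exists\neg\beta$ are disjoint. Otherwise there is a $\sP$-bisimulation between models of $\alpha$ and $\neg\beta$, and with the product relation and the combined valuation it is a model of $\alpha\land\neg\beta$. Let $\Sigma$ consist of $\sP$, these two properties, and the properties $\exists\theta_A$ for all types $A$ over $Cl(\alpha)$ or over $Cl(\neg\beta)$. By Theorem~\ref{thm:sep} and symmetry, it is enough to show that $\exists\alpha$ is preserved by any $\Sigma$-quotient $\bS/{\approx}$.

A disjoint union of bisimulations, viewed as models, provides a model $\bS'$ over the letters of $\alpha$ and a $\sP$-bounded morphism $f:\bS'\to\bS$ such that every state with property $\exists\theta_A$ has a preimage satisfying $\theta_A$. Identify two states of $\bS'$ if they have the same $Cl(\alpha)$-type and $\approx$-related images. This quotient preserves $\alpha$ by Theorem~\ref{thm:RV}. It remains to check the back condition for the induced map to $\bS/{\approx}$. If $x$ has type $A$ and $f(x)\approx s\mathrel{R}s'$, then $s$ has property $\exists\theta_A$. So $x$ is identified with a preimage of $s$, and that preimage has a successor over $s'$.
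\end{proof}

\section{Decidability}

Theorem~\ref{thm:max} does not say which set $\Sigma$ to try, and $Cl(\varphi)$ need not work. For instance, $\varphi=\nu x.\mu y.(\Box x\land(p\lor\Diamond y))$ is equivalent to the $\muc$-formula $\nu x.(\Box x\land\mu y.(p\lor\Diamond y))$. It is false everywhere in the model with edges $u\to u$, $v\to u$, $v\to w$, $w\to v$ and $p$ true only at $w$. But filtration through $Cl(\varphi)$ merges $u$ and $v$, and makes $\varphi$ true.

We therefore first translate the problem into one about B\"uchi automata, then into the existence of a bound in a game on trees, and finally into a finite game. This section uses the plain setting only.

\paragraph{From models to binary trees}
A \emph{tree} is a map from $\{0,1\}^*$ to a finite alphabet. Tree automata are nondeterministic unless stated otherwise, and have a transition for every state and letter. Parity automata carry priorities on states, and a branch is accepting if the largest priority occurring infinitely often is even. A language is \emph{B\"uchi} if a B\"uchi automaton recognises it. We use the following known facts; for those without a citation, see~\cite{AN,GTW}.
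\begin{itemize}[noitemsep]
\item The logic $\muML$ is decidable, has the finite model property, and translates effectively into monadic second-order logic. On trees, the latter translates effectively into parity automata.
\item Every $\muc$-formula is expressible in $\mathsf{WMSO}$~\cite[Theorem 1.1]{CFVZ}, and every $\mathsf{WMSO}$-definable tree language is B\"uchi~\cite{Rab}.
\item The language of an alternating B\"uchi tree automaton is B\"uchi, and its acceptance games are determined.
\item Every $\omega$-regular language has a deterministic parity automaton. In a finite game with an $\omega$-regular winning condition, one player has a finite-memory winning strategy, and one can compute which~\cite{BL}.
\end{itemize}

A tree $y$ over $\mathcal P(\sP)\cup\{\#\}$, with root label different from $\#$, encodes a model $\bS_y$. Its states are the nodes not labelled $\#$, the labels give the valuation, and the successors of $v$ are the states on the \emph{chain} $v01^*$. For $\varphi\in\muML$, let $L_\varphi$ be the set of such trees with $\bS_y,\varepsilon\Vdash\varphi$. Parity automata for $L_\varphi$ and its complement can be computed from $\varphi$.

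\begin{proposition}\label{prop:trees}
A formula $\varphi\in\muML$ is equivalent to a formula of $\muc$ if and only if $L_\varphi$ and $L_{\neg\varphi}$ are both B\"uchi.
\end{proposition}

\begin{proof}
The model $\bS_y$ is $\mathsf{WMSO}$-definable in $y$, so the implication from left to right follows from the facts above.

For the converse, let $\mathcal N$ be a B\"uchi automaton for $L_\varphi$. Call $y$ \emph{rich} if each state on a chain is bisimilar to infinitely many states on that chain. Every countable pointed model is bisimilar to $(\bS_y,\varepsilon)$ for a rich $y$: unravel it, list each successor infinitely often, and label unused nodes by $\#$.

Let $s$ be a state of a model and $q$ a state of $\mathcal N$. A \emph{source} for $(s,q)$ is a rich tree whose root is bisimilar to $s$, together with an accepting run from $q$ on its left subtree. The \emph{profile} of $s$ consists of the letters true at $s$ and the set of those $q$ for which $(s,q)$ has a source. Profiles are invariant and finite in number. Let $\Sigma$ contain $\sP$, $\varphi$, $\neg\varphi$ and, for each profile, the property of having a successor with that profile. Include also the corresponding properties for a B\"uchi automaton recognising $L_{\neg\varphi}$.

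\begin{quote}
\emph{Claim.} The formula $\varphi$ is preserved by $\Sigma$-quotients of countable models.
\end{quote}

By symmetry the same then holds for $\neg\varphi$. So Theorem~\ref{thm:sep} gives a $\muc$-formula equivalent to $\varphi$ on countable models, and hence, by the finite model property, on all models.

To prove the claim, let $\bS$ be countable, let $\bS,s\Vdash\varphi$, and let $\bS/{\approx}$ be a $\Sigma$-quotient. Take a rich tree whose root is bisimilar to $s$, and an accepting run on it. We keep the root and the right subtree, and rebuild the left subtree and its run from the top down. Along the way, each state $v$ reachable from the root is assigned a state $s_v$ of $\bS$ and a source for $(s_v,q)$, where $q$ is the automaton state at $v0$. The root is assigned $s$ and the original tree.

To process $v$, copy the chain $01^*$ of its source to $v01^*$, with its labels and the transitions taken there. At nodes labelled $\#$, also copy the left subtree and its run. Any other node $01^i$ of the source is bisimilar to a successor of $s_v$, and its subtree provides a source for that successor. By default we assign these to $v01^i$.

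We make finitely many exceptions. Fix $i_0$ such that the run has an accepting state at $01^{i_0}$. For each successor $C$ of $[s_v]$ in the quotient, choose $r\approx s_v$ and $r'\in C$ with $rRr'$. Since $r$ and $s_v$ agree on $\Sigma$, some successor of $s_v$ has the profile of $r'$. By richness, so do infinitely many nodes $01^i$ of the source. Pick one with $i>i_0$, using different nodes for different $C$. Assign $r'$ to $v01^i$, together with a source for $r'$ and the automaton state at $v01^i0$. Such a source exists because the profiles agree.

Let $y$ be the resulting tree. The map $v\mapsto[s_v]$ is a bounded morphism from the submodel of $\bS_y$ generated by the root to $\bS/{\approx}$. A branch of $y$ either eventually follows a single accepting run, or turns left at infinitely many exceptional nodes. Each such turn is preceded by an accepting state on the same chain. So the new run is accepting, whence $y\in L_\varphi$ and $\bS/{\approx},[s]\Vdash\varphi$.
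\end{proof}

\paragraph{The challenge game}
Fix a regular tree language $L$, a parity automaton $\mathcal A$ for $L$, and a parity automaton $\mathcal B$ for its complement, with priority map $\Omega$ into $\{0,\dots,d-1\}$. We must decide whether $L$ is B\"uchi. The first step is a version of the reductions to boundedness in~\cite{CL,CKLV,LQ}.

We call the numbers $0,\dots,d$ \emph{grades}. The \emph{top} of an infinite sequence is its largest entry occurring infinitely often.

\begin{definition}
An infinite sequence of grades is \emph{good} if its top is even and positive, and \emph{bad} if its top is odd. A finite or infinite sequence is \emph{$K$-bounded} if, for every odd $g$, each factor without grades above $g$ contains $g$ at most $K$ times.
\end{definition}

A \emph{token} is a pair $(q,m)$ of a state and a priority of $\mathcal B$. The \emph{initial token} consists of the initial state and $0$. Given a transition $(q,a,q_0,q_1)$ and a direction $i$, put $m'=\max(m,\Omega(q_i))$. The token $(q,m)$ then has two \emph{continuations}: the unmarked one $(q_i,m')$, with grade $0$, and the marked one $(q_i,0)$, with grade $m'+1$.

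\begin{definition}
The game $\mathcal C_K(y)$ starts at the root of $y$ with the initial token. In each round, Runner chooses a transition of $\mathcal B$ for the current state and label. Marker then chooses a direction and a continuation. Marker wins if the sequence of grades is $K$-bounded and good.
\end{definition}

If infinitely many rounds are marked, the top grade is one more than the top priority. Also, a $K$-bounded match is good exactly if infinitely many rounds are marked. Since finitely many counters up to $K$ suffice to check $K$-boundedness, $\mathcal C_K$ is the acceptance game of an alternating B\"uchi automaton.

\begin{lemma}\label{lem:challenge}
$L$ is B\"uchi if and only if there is a $K$ such that Marker wins $\mathcal C_K(y)$ for all $y\in L$.
\end{lemma}

\begin{proof}
On a tree outside $L$, Runner wins by following an accepting run of $\mathcal B$. So if $K$ exists, then $L$ is recognised by an alternating B\"uchi automaton.

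Conversely, let $\mathcal N$ be a B\"uchi automaton for $L$. Consider the finite game in which one player chooses a letter and transitions of $\mathcal N$ and $\mathcal B$ over it, and the other chooses a direction. The first player wins if both sequences of states are accepting. As the two languages are disjoint, the second player has a finite-memory winning strategy. Let $K$ be the number of triples consisting of a state of $\mathcal N$, a state of $\mathcal B$ and a memory state.

On $y\in L$, Marker fixes an accepting run of $\mathcal N$, chooses directions by this strategy, and marks whenever the run enters an accepting state. She thus marks infinitely often. Suppose that an odd grade $g$ occurs $K+1$ times with no larger grade in between. Two of these rounds end in the same triple. The part of the match between them visits an accepting state of $\mathcal N$, and its largest $\mathcal B$-priority is the even number $g-1$. Repeating it forever defeats the strategy, a contradiction.
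\end{proof}

\paragraph{The token game}
We now eliminate $K$. Replacing a bound by an $\omega$-regular condition and recovering it from finite memory is a known device, see~\cite{Boj}. Games that follow several runs along one branch appear in~\cite{SW,NPS}.

\begin{definition}
The positions of the game $\mathcal H$ are pairs $(p,X)$ of a state of $\mathcal A$ and a set of tokens. The game starts with the initial state and the initial token. A round has two steps.
\begin{enumerate}[noitemsep]
\item Builder chooses a letter $a$, a transition $(p,a,p_0,p_1)$ of $\mathcal A$, and for each token in $X$ a transition of $\mathcal B$ over $a$ from the state of that token.
\item Selector chooses a direction $i$ and a possibly empty set $X'$ of tokens. For each $x'\in X'$ she names one \emph{parent} $x\in X$ and one grade, such that $x'$ is a continuation of $x$ with that grade. The next position is $(p_i,X')$.
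\end{enumerate}
A \emph{thread} is an infinite sequence of tokens, one from each position, each of which is the parent of the next. A match is \emph{fair} if no thread has a bad sequence of grades. Selector wins if the match is fair and, in addition, some thread is good or the sequence of $\mathcal A$-states is rejecting.
\end{definition}

This is a finite game with an $\omega$-regular winning condition. Our aim is the following lemma.

\begin{lemma}\label{lem:token}
Selector wins $\mathcal H$ if and only if there is a $K$ such that Marker wins $\mathcal C_K(y)$ for all $y\in L$.
\end{lemma}

The difficulty is that a token may be reached by many histories, of which Selector keeps just one. She will choose by an integer score. Monotonicity of the score ensures that the history she keeps is at least as useful as those she discards.

The score depends on the grades and on a second parity condition, whose priorities $0,\dots,h$ we call \emph{colours}. A \emph{word} is a sequence of pairs $(g,c)$ of a grade and a colour. It is good, bad or $K$-bounded if its sequence of grades is. If the edges of a graph $G$ are labelled by pairs, a \emph{$G$-word} is the label of a walk in $G$.

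\begin{lemma}[Score Lemma]\label{lem:score}
Let $G$ be a finite labelled graph in which no closed walk has both a positive even maximal grade and an even maximal colour. For every $K$ there are $D\ge0$ and monotone maps $z\mapsto z\cdot(g,c)$ on $\mathbb Z$, extended to words by composition, such that for all $z$:
\begin{enumerate}[label=(\alph*),noitemsep]
\item $z\cdot w\le z+D$ for every finite $K$-bounded word $w$;
\item $z\cdot w\ge z-D$ for every finite $G$-word $w$;
\item along a $K$-bounded good word with even top colour, the values tend to $-\infty$;
\item along a bad $G$-word with odd top colour, the values tend to $+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $e\le d$ we construct such maps for the words with grades at most $e$. Note that factors of $K$-bounded words are $K$-bounded, and factors of $G$-words are $G$-words. For $e=0$ the identity maps will do. For $e>0$, write $\circ$ for the maps and $E$ for the constant given by the induction hypothesis, and put $N=2E+1$. Call a word \emph{low} if its grades are below $e$. A \emph{block} is a finite low word followed by one pair of grade $e$.

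\medskip\noindent\emph{The case of odd $e$.}
Keep the old maps, and let $(e,c)$ round to the nearest multiple of $N$ and then add $N$. A $K$-bounded word contains $e$ at most $K$ times, which gives (a) and (c). A block that is a $G$-word takes a multiple of $N$ to a strictly larger multiple of $N$. This gives (b), and also (d) when the top grade is $e$. Any other bad word has a low tail, to which the induction hypothesis applies.

\medskip\noindent\emph{The case of even $e$.}
We lay out on the integers a tree like that of a parity progress measure~\cite{Jur}. Let $n$ be the number of vertices of $G$, and put $M=n+3$. Take a two-way infinite sequence of points, called \emph{anchors}, and regard them as intervals of colour $-1$. For $c=0,\dots,h$ in turn, divide the intervals of colour $c-1$ into consecutive groups of $M$, and enclose each group in an interval of colour $c$ with two new endpoints. Place all anchors and endpoints, in their natural order, on the successive multiples of $N$. The resulting arrangement of closed intervals is periodic.

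For an interval $J$ of colour $c\ge0$, let $J^\circ$ be the convex hull of its $M$ subintervals of colour $c-1$. Let $\en(J)$ be $\min J$ if $c$ is even, and $\max J$ if $c$ is odd. Let $\pi_c$ send each interval $J$ of colour $c$ to $\en(J)$ and fix all other integers. Put $z\circ(e,c)=z$, and define
\[
z*(g,c)=\pi_c(z\circ(g,c)),\qquad
z\cdot(g,c)=\begin{cases} z*(g,c) & \text{if } g<e,\\ \text{the largest anchor}\le z*(g,c) & \text{if } g=e.\end{cases}
\]
All these maps are monotone. We establish three claims.

\begin{quote}
\emph{Claim 1.} Let $J$ have colour $c\ge 0$, and let $w$ be a low word or a block, with colours at most $c$. Consider the $*$-values along $w$, starting from $z$. If $w$ is $K$-bounded and $z\le\max J^\circ$, they are at most $\max J+E$, and from the first occurrence of $c$ on they are at most $\en(J)+E$. If $w$ is a $G$-word and $z\ge\min J^\circ$, they are at least $\min J-E$, and from the first occurrence of $c$ on they are at least $\en(J)-E$.
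\end{quote}

\noindent\emph{Proof of Claim 1.}
We prove the first half. The second is its mirror image, with odd and even colours exchanged. Call a step a \emph{lift} if the map $\pi$ applied in it increases the value. Call a multiple $b$ of $N$ a \emph{barrier} if no interval $[l,r]$ of odd colour between $1$ and $c$ has $l\le b<r$.

Suppose the current value is at most a barrier $b$. Up to the next lift, the values are bounded by the corresponding $\circ$-values, and hence by $b+E<b+N$. This includes the value that is lifted. So the lift takes place in an interval starting at or below $b$, and therefore ends at or below $b$. By induction no later value exceeds $b+E$, either before or after an application of $\pi$.

If $c$ is odd, apply this to the barrier $\max J=\en(J)$. If $c$ is even, apply it to the barrier $\max J^\circ$. Since $\max J^\circ+E<\max J$, the first occurrence of $c$ brings the value to at most $\min J=\en(J)$, which is again a barrier.

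\begin{quote}
\emph{Claim 2.} Properties (c) and (d) hold for low words.
\end{quote}

\noindent\emph{Proof of Claim 2.}
Again the two are mirror images, and we prove (c). Pass to a tail in which no colour exceeds the top colour $c$, which is even. Let $J$ be an interval of colour $c$ such that the current value is at most $\max J^\circ$, and let $I$ be the preceding interval of colour $c$. As we just saw, the value comes to be at most $\min J$. After that it stays at most $\min J+E$, and every lift ends at or below $\min J$. A lift ends at an endpoint of an interval of colour below $c$, so in fact it ends at or below $\max I^\circ$. If there is no further lift, the values are bounded by $\circ$-values, which tend to $-\infty$ by the induction hypothesis. Either way the value comes to be at most $\max I^\circ$. Repeating the argument proves (c).

\medskip
The \emph{colour} of a block is its largest colour. For an anchor $a$, lying in the interval $J$ of colour $c$, let $f_c(a)$ be the largest anchor below $\en(J)$. Thus $f_c(a)$ is the last anchor of $J$ if $c$ is odd, and the last anchor before $J$ if $c$ is even. No anchor is within distance $E$ of $\en(J)$. So for a block $v$ of colour $c$, Claim 1 gives
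\begin{equation}\label{eq:block}
a\cdot v\le f_c(a)\ \text{ if $v$ is $K$-bounded},\qquad a\cdot v\ge f_c(a)\ \text{ if $v$ is a $G$-word}.
\end{equation}

\begin{quote}
\emph{Claim 3.} Let a $G$-word be a concatenation of blocks of colours $c_1,\dots,c_k\le c$. Applying $f_{c_1},\dots,f_{c_k}$ in turn moves an anchor at most $(n+2)M^{c+1}$ anchors to the left.
\end{quote}

\noindent\emph{Proof of Claim 3.}
We use induction on $c$, starting from the empty concatenation for $c=-1$. An interval of colour $c$ contains $B=M^{c+1}$ anchors. By the induction hypothesis, a run of blocks of smaller colour moves an anchor fewer than $B$ places to the left. In particular, it keeps the last anchor of an interval of colour $c$ inside that interval. Each application of $f_c$ ends on such a last anchor. So from one application of $f_c$ to the next, the net move is $B$ places to the left if $c$ is even, and zero if $c$ is odd. The first application moves to the left by no more than this.

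If $c$ is even, at most $n$ of the blocks have colour $c$. Otherwise two of them would end in the same vertex of $G$, giving a closed walk with maximal grade $e$ and maximal colour $c$. Adding the initial and the final run of smaller colours, we obtain the bound $(n+2)B$.

\medskip
We can now verify the four properties. By Claim 1 with $c=h$ and periodicity, (a) and (b) hold, for a suitable constant, for low words and for single blocks. It therefore suffices to prove them for concatenations of blocks applied to an anchor. No $f_c$ moves an anchor to a later interval of colour $h$, so (a) follows from~\eqref{eq:block}. Property (b) follows from~\eqref{eq:block}, monotonicity and Claim 3.

Claim 2 gives (d), and also (c) unless the top grade is $e$. In that case let $c$ be the top colour. Eventually all blocks have colour at most $c$, and infinitely many have colour $c$. By~\eqref{eq:block}, none of these blocks moves an anchor to a later interval of colour $c$, and those of colour $c$ move it to an earlier one. So the values at the ends of blocks tend to $-\infty$, and by (a) so do all values.
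\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:token}]
Suppose that Selector wins $\mathcal H$, and fix a finite-memory winning strategy. Let $K$ be the number of triples consisting of a position, a memory state and a token. Every thread of a match guided by this strategy is $K$-bounded. Otherwise some odd grade occurs on it $K+1$ times with no larger grade in between, and two of these rounds end in the same triple. By repeating his moves between them forever, Builder would produce a bad thread.

Let $y\in L$, and suppose that Runner has a winning strategy in $\mathcal C_K(y)$. Let Builder play the labels of $y$ and an accepting run of $\mathcal A$. The ancestors of a token determine a partial match of $\mathcal C_K(y)$, and Builder gives the token the transition that Runner's strategy prescribes there. Since Selector wins, some thread is good. This thread is a $K$-bounded good match guided by Runner's strategy, a contradiction. By determinacy, Marker wins $\mathcal C_K(y)$.

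\medskip
Now suppose that Builder wins $\mathcal H$, and fix a finite-memory winning strategy for him. Given $K$, we construct $y\in L$ such that Runner wins $\mathcal C_K(y)$.

Take a deterministic parity automaton that reads the rounds of a match and accepts the fair matches. A \emph{configuration} is a triple of a position, a memory state and a state of this automaton that is reachable under Builder's strategy. Its colour is the priority of its last component. Let $G$ have as vertices the pairs $(\gamma,x)$ of a configuration and one of its tokens. It has an edge from $(\gamma,x)$ to $(\gamma',x')$ with label $(g,c)$ if $\gamma$ has colour $c$ and some move of Selector leads from $\gamma$ to $\gamma'$, making $x$ the parent of $x'$ with grade $g$.

A closed walk with positive even maximal grade and even maximal colour would allow Selector to produce a fair match with a good thread, by reaching the walk and repeating it. As Builder's strategy is winning, no such walk exists. So Lemma~\ref{lem:score} applies to $G$ and $K$.

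Let Selector treat the tokens as follows. The initial token has score $0$. Once a direction is chosen in a configuration of colour $c$, a token with score $z$ \emph{offers} $z\cdot(g,c)$ to its continuation of grade $g$. Selector keeps exactly the tokens whose least offer is at most $D$. For each she names a parent and a grade realising that offer, which becomes its score. Every score has the form $0\cdot w$ for a $G$-word $w$, so by (b) all scores lie in $[-D,D]$.

Only the directions remain free. Letting them vary, we obtain a configuration at every node of $\{0,1\}^*$, and Builder's moves define a tree $y$ and a run of $\mathcal A$ on it. The match along each branch is fair. Otherwise its top colour is odd and it has a bad thread, whose scores tend to $+\infty$ by (d). Since Builder wins these fair matches, the run is accepting. Thus $y\in L$.

In $\mathcal C_K(y)$, let Runner use Builder's transition for the current token whenever that token belongs to the configuration at the current node, and any transition otherwise. Suppose that Marker wins a match against this strategy. Pair its grades with the colours along its branch to obtain a word $w$. This word is $K$-bounded and good, and its top colour is even by fairness. Let $w_k$ be its prefix of length $k$.

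We claim that after $k$ rounds the current token belongs to the current configuration and has score at most $0\cdot w_k$. This holds for $k=0$. If it holds for $k$, then by monotonicity the next token receives an offer of at most $0\cdot w_{k+1}$. By (a) this is at most $D$, so the token is kept, and the claim holds for $k+1$. But by (c) the numbers $0\cdot w_k$ tend to $-\infty$, whereas no score is below $-D$. This contradiction shows that Runner's strategy is winning.
\end{proof}

\paragraph{The decision procedure}
It remains to combine the three reductions.

\begin{theorem}\label{thm:dec}
It is decidable whether a given formula of $\muML$ is equivalent to a formula of $\muc$. If it is, such a formula can be computed.
\end{theorem}

\begin{proof}
Given $\varphi$, construct and solve the game $\mathcal H$ for each of the languages $L_\varphi$ and $L_{\neg\varphi}$. By Lemmas~\ref{lem:challenge} and~\ref{lem:token}, Selector wins both games exactly if both languages are B\"uchi. By Proposition~\ref{prop:trees}, this holds exactly if $\varphi$ has an equivalent in $\muc$. In that case one is found by enumerating $\muc$ and testing for equivalence.
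\end{proof}

By Theorem~\ref{thm:max}, the same procedure decides whether a $\muML$-formula can be expressed in any local language that has a Filtration Theorem. By~\cite[Theorem 1.1]{CFVZ}, it also decides whether the formula can be expressed in $\mathsf{WMSO}$ over Kripke models.

\begin{thebibliography}{99}
\bibitem{AN} A.~Arnold \& D.~Niwi\'nski (2001): \emph{Rudiments of $\mu$-calculus}. North-Holland.

\bibitem{vB} J.~van Benthem (2007): \emph{A new modal Lindstr\"om theorem}. Logica Universalis 1.

\bibitem{Boj} M.~Boja\'nczyk (2015): \emph{Star height via games}. In: LICS 2015.

\bibitem{BL} J.R.~B\"uchi \& L.H.~Landweber (1969): \emph{Solving sequential conditions by finite-state strategies}. Transactions of the AMS 138.

\bibitem{CFVZ} F.~Carreiro, A.~Facchini, Y.~Venema \& F.~Zanasi (2020): \emph{The power of the weak}. ACM Transactions on Computational Logic 21(2). arXiv:1809.03896.

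\bibitem{CKLV} T.~Colcombet, D.~Kuperberg, C.~L\"oding \& M.~Vanden Boom (2013): \emph{Deciding the weak definability of B\"uchi definable tree languages}. In: CSL 2013.

\bibitem{CL} T.~Colcombet \& C.~L\"oding (2008): \emph{The non-deterministic Mostowski hierarchy and distance-parity automata}. In: ICALP 2008.

\bibitem{Fon} G.~Fontaine (2008): \emph{Continuous fragment of the mu-calculus}. In: CSL 2008.

\bibitem{GTW} E.~Gr\"adel, W.~Thomas \& T.~Wilke, editors (2002): \emph{Automata, logics, and infinite games}. LNCS 2500, Springer.

\bibitem{IL} O.~Idir \& K.~Lehtinen (2025): \emph{Using games and universal trees to characterise the nondeterministic index of tree languages}. In: ICALP 2025. arXiv:2504.16819.

\bibitem{Jur} M.~Jurdzi\'nski (2000): \emph{Small progress measures for solving parity games}. In: STACS 2000.

\bibitem{Kei} H.J.~Keisler (1960): \emph{Theory of models with generalized atomic formulas}. Journal of Symbolic Logic 25.

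\bibitem{KSZ} S.~Kikot, I.~Shapirovsky \& E.~Zolin (2020): \emph{Modal logics with transitive closure: completeness, decidability, filtration}. In: AiML 2020.

\bibitem{KW} R.~K\"usters \& T.~Wilke (2002): \emph{Deciding the first level of the $\mu$-calculus alternation hierarchy}. In: FSTTCS 2002.

\bibitem{LQ} K.~Lehtinen \& S.~Quickert (2017): \emph{$\Sigma^\mu_2$ is decidable for $\Pi^\mu_2$}. In: CiE 2017.

\bibitem{LS} E.J.~Lemmon \& D.~Scott (1977): \emph{An introduction to modal logic}. Blackwell.

\bibitem{MV} J.~Marti \& Y.~Venema (2021): \emph{Focus-style proof systems and interpolation for the alternation-free $\mu$-calculus}. Preprint.

\bibitem{NPS} D.~Niwi\'nski, P.~Parys \& M.~Skrzypczak (2025): \emph{A dichotomy theorem for ordinal ranks in MSO}. In: STACS 2025.

\bibitem{Otto} M.~Otto (1999): \emph{Eliminating recursion in the $\mu$-calculus}. In: STACS 1999.

\bibitem{Rab} M.O.~Rabin (1970): \emph{Weakly definable relations and special automata}. In: Mathematical Logic and Foundations of Set Theory, North-Holland.

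\bibitem{RV} J.~Rooduijn \& Y.~Venema (2021): \emph{Filtration and canonical completeness for continuous modal $\mu$-calculi}. arXiv:2109.08321.

\bibitem{SW} M.~Skrzypczak \& I.~Walukiewicz (2016): \emph{Deciding the topological complexity of B\"uchi languages}. In: ICALP 2016.
\end{thebibliography}

\end{document}
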